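\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\WIN}{\mathrm{WIN}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

{\large
\begin{center}
One monadic and two first order variables suffice for non-convergence on sparse random graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\kern 1 cm

\begin{center}
{\bf Abstract}
\end{center}

We construct a single existential monadic second order sentence, with one monadic variable and two first order variables, whose probability on $G(n,n^{-\alpha})$ has lower limit $0$ and upper limit $1$ for every $\alpha\in(0,1)$. Neither number of variables can be reduced.

\kern 1 cm

\section{Introduction}
\label{s1}

A first order (FO) sentence about graphs speaks of adjacency $\sim$ and equality $=$, and its quantifiers range over vertices. A monadic second order (MSO) sentence may also quantify over sets of vertices. It is {\it existential} (EMSO) if it has the form
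$$
\exists X_1\ldots\exists X_r\,\,\varphi(X_1,\ldots,X_r),
$$
where $\varphi$ has no set quantifiers. We call $X_1,\ldots,X_r$ the {\it monadic variables} and the vertex variables the {\it FO variables}. As usual, an FO variable may be quantified many times and is counted once. We write $G\models\phi$ when $G$ satisfies $\phi$, and refer to~\cite{Libkin} for background.\\

The random graph $G(n,p)$ has vertex set $V=\{1,\ldots,n\}$ and contains each possible edge independently with probability $p$. A class of sentences obeys the {\it convergence law} if ${\sf P}(G(n,p)\models\phi)$ has a limit for each of its sentences $\phi$, and the {\it zero-one law} if all these limits are $0$ or $1$. For $p=1/2$, the FO zero-one law is due to Glebskii, Kogan, Liogon'kii and Talanov~\cite{Glebskii} and to Fagin~\cite{Fagin}. Convergence fails for MSO by a theorem of Kaufmann and Shelah~\cite{KS}, and for EMSO by a theorem of Le Bars~\cite{LeBars}, who conjectured that two FO variables are too few for a counterexample. After the partial results of Zhukovskii~\cite{Zhuk}, Popova and Zhukovskii~\cite{PZ} refuted this conjecture for $p=1/2$, using one monadic and two FO variables. Akhmejanova and Zhukovskii~\cite{AZ} then found a sentence with three monadic and two FO variables that does not converge for any constant $p\in(0,1)$.

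Less was known in the {\it sparse} case $p=n^{-\alpha}$, $\alpha\in(0,1)$. Here the FO zero-one law holds exactly for irrational $\alpha$ (Shelah and Spencer~\cite{SS}), and the MSO convergence law never holds (Tyszkiewicz~\cite{Tyszk}). MSO sentences of small quantifier depth were studied by Kupavskii and Zhukovskii~\cite{KZ}. Non-convergence for EMSO was asserted in~\cite{Tyszk} without a full proof, and was established by Egorova and Zhukovskii~\cite{EZ}. For every $\delta>0$, they gave a sentence that does not converge for any $\alpha<1-\delta$, and a sentence with one monadic variable that does not converge for any $\alpha<\frac12-\delta$. Both sentences depend on $\delta$, and both use many FO variables. To our knowledge, this result has not been improved since. We show that one sentence, with one monadic and two FO variables, works for all $\alpha\in(0,1)$.\\

None of these parameters can be improved. Without monadic variables, sentences with two FO variables obey the zero-one law for $\alpha\in(0,1)$: with probability tending to $1$ (a.a.s.) every vertex has a neighbor and a non-neighbor, and any two such graphs are equivalent in the two-pebble game. An EMSO sentence with one FO variable cannot refer to edges, and its truth value is the same on all large graphs. Finally, for $\alpha\geq1$ even the MSO convergence law holds (see~\cite[Section 1]{EZ} and the references there).

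\section{The non-convergence result}
\label{result}

We prove the following.

\begin{theorem}
There is an EMSO sentence $\phi$ with 1 monadic variable and 2 FO variables such that
$$
\liminf_{n\to\infty}{\sf P}(G(n,p)\models\phi)=0,\qquad \limsup_{n\to\infty}{\sf P}(G(n,p)\models\phi)=1
$$
in each of the following cases.
\begin{enumerate}
\item $p=n^{-\alpha}$, where $\alpha\in(0,1)$ is arbitrary.
\item $p(n+1)/p(n)\to1$ and, for some fixed integer $m\geq0$, we have $np^{m+2}\leq1$, while $np^{m+1}$ grows faster than every power of $\ln n$.
\end{enumerate}
\label{main}
\end{theorem}

The first case follows from the second with $m=\lceil1/\alpha\rceil-2$. With $m=0$, the second case also covers much sparser graphs, such as those with $np=e^{(\ln\ln n)^2}$. We make no claim about $np=(\ln n)^{O(1)}$ or $p=n^{-o(1)}$.

The earlier sources of oscillation do not suit our purpose. In~\cite{AZ,PZ}, the probability oscillates because a set of size $\Theta(\ln n)$ must have an integer size, but for $p=n^{-\alpha}$ the corresponding sets have polynomial size. In~\cite{EZ}, the sentence describes a subdivided graph whose possible orders are far apart, and the subdivisions must get longer as $\alpha\to1$. From these papers we keep the principle that domination bounds the size of a set from below, while the absence of edges bounds it from above. The idea of obtaining non-convergence by doing arithmetic inside a random graph goes back to~\cite{KS,SS}.\\

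The proof goes as follows. Suppose first that $\alpha\geq\frac12$, and let $d=np$. Measure a set $S$ by its weight $p|S|$. Intersecting the neighborhoods of small sets multiplies their weights, and removing the neighborhood of a set of weight $f$ multiplies a weight by $e^{-f}$. Both operations can be written with two FO variables, and we show that weights can also be compared with two FO variables. So the sentence can impose a system of approximate equations on the weights of several sets, all encoded in one set $X$.

Our system has an essentially unique solution, which involves a real number $y=y(d)$ tending slowly to infinity. It forces the existence of sets $B$ and $T$ such that the vertices of $T$ have, on average, at least about $y-1$ neighbors in $B$. On the other hand, the sizes are such that enough vertices with $i$ neighbors in $B$ are available to form $T$ only when $i$ is below roughly $y-\frac12$. Since $i$ is an integer, the sentence is true when $y$ is an integer and false when $y-\frac14$ is. (The same integrality effect is behind the two-point concentration of the maximum of Poisson variables~\cite{Anderson}.) This is carried out in Section~\ref{core}. In Section~\ref{reduction}, we reduce all other cases to this one by passing to the common neighborhood of a clique.

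\subsection{Non-convergence for $\alpha\geq1/2$}
\label{core}

Throughout Section~\ref{core}, we set $d=np$ and consider any sequence of pairs $(n,p)$ with $n\to\infty$ such that
\begin{equation}
d\to\infty,\qquad \ln n=d^{o(1)},\qquad dp\leq4.
\label{H}
\end{equation}
Let $L=\ln d$ and $\varepsilon=d^{-0.01}$. The constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We write {\it w.o.p.} for `with probability $1-n^{-\omega(1)}$'.

\subsubsection{The chains}

For a set of vertices $S$, let $N(S)$ be the set of all vertices that have a neighbor in $S$; it may meet $S$. The {\it weight} of $S$ is $\|S\|=p|S|$. Thus $\|V\|=d$ and, by~(\ref{H}), a set of weight $\sigma$ has at least $\sigma d/4$ vertices.

Let $\Sigma$ be a set of vertices. A {\it chain in $\Sigma$} is a list $\cC=(\cS_1;\ldots;\cS_r)$ of non-empty families of subsets of $\Sigma$, in which all the listed sets are pairwise disjoint. We separate the sets of one family by commas, and the families by semicolons. Put $F_0=\varnothing$ and
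\begin{equation}
F_j=\biggl(\,\bigcap_{S\in\cS_j}N(S)\biggr)\setminus\Bigl(\Sigma\cup F_1\cup\ldots\cup F_{j-1}\cup N(F_{j-1})\Bigr),\qquad 1\leq j\leq r.
\label{chain}
\end{equation}
The last set $F_r$ is denoted by $[\cC]$. We will see in Lemma~\ref{chains} that $\|F_j\|$ is close to $d\,e^{-\|F_{j-1}\|}\prod_{S\in\cS_j}\|S\|$.

\subsubsection{The sentence}

Given a graph and a set $X$ of its vertices, we first extract $105$ sets from $X$. Let
$$
M_1=X\cap N(X),\qquad X^{\circ}=X\setminus N(X),\qquad P_0=N(M_1)\setminus X,
$$
$$
M_2=X^{\circ}\cap N(P_0),\qquad P=N(M_2)\setminus P_0,
$$
and, for $1\leq i\leq105$,
$$
P_i=\bigl(P\setminus(P_1\cup\ldots\cup P_{i-1})\bigr)\cap N(P_{i-1}),\qquad X_i=(X^{\circ}\setminus M_2)\cap N(P_i).
$$
The first 15 sets $X_i$ are called {\it counters} and are renamed
$$
T,\ Z_0,\ Z,\ A_1,\ldots,A_5,\ R,\ Q_1,Q_2,Q_3,\ J,\ C_1,C_2,
$$
so that $T=X_1$. The other 90 are renamed $Y^j_i$, where $1\leq j\leq9$, $1\leq i\leq10$. Let
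$$
Y^j=\bigcup_{i=1}^{10}Y^j_i,\qquad D=\bigcap_{j=1}^9N(Y^j),
$$
$$
B=N(C_1)\cap N(C_2),\qquad W=T\cup(N(T)\cap B),
$$
and let $\Sigma$ be the union of $W$ and all the counters. For a chain $\cC$ in $\Sigma$, define two conditions:
$$
\WIN(\cC):\quad D\subset N([\cC])\ \text{ and }\ D\subset N([\cC;Z_0]);\qquad\qquad \EQ(\cC):\quad\WIN(\cC;Z).
$$
The first will confine $\|[\cC]\|$ to a window of order $L$, and the second will determine $\|[\cC]\|$ up to an additive constant. Let $\Psi(X)$ be the conjunction of the following.

\begin{itemize}
\item[(C1)] The sets $X_1,\ldots,X_{105}$ are non-empty and pairwise disjoint.
\item[(C2)] $N(Y^j)\subset N\bigl(\bigcap_{i=1}^{10}N(Y^j_i)\bigr)$ for every $j$.
\item[(C3)] $D\cap N(\Sigma)=\varnothing$.
\item[(C4)] $\WIN(Z,A_1,A_2,A_3)$.
\item[(C5)] $\EQ(\cS)$ for each of the five 4-element families $\cS\subset\{A_1,\ldots,A_5\}$.
\item[(C6)] $\EQ(R,Q_i,A_1,A_2)$ for $i=1,2,3$.
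\item[(C7)] $\EQ(Q_1,Q_2,Q_3,A_1;\,R,A_2,A_3,A_4)$.
\item[(C8)] $\WIN(Q_1,A_1,A_2,A_3;\,W,A_4,A_5)$.
\item[(C9)] $\WIN(W,C_i)$ for $i=1,2$.
\item[(C10)] $\EQ(W,J,A_1)$ and $\EQ(T,J,R)$.
\end{itemize}

Two FO variables $x,x'$ suffice to write $\Psi$. Indeed, if $S$ is defined by a formula $\theta(x)$ in these variables, then $N(S)$ is defined by $\exists x'\,(x\sim x'\wedge\theta(x'))$, where $\theta(x')$ is obtained by swapping $x$ and $x'$ throughout $\theta$. Boolean operations, inclusions and non-emptiness need no further variables.

Note that $X^{\circ}$ is an independent set, so $B$ is disjoint from every $X_i$. Hence, under (C1), $W$ is disjoint from every $X_i$ other than $T$, and all the lists above are chains. Moreover, each of their families contains a counter other than $T$. Therefore,
\begin{equation}
\begin{array}{c}
\text{every set (\ref{chain}) used in $\Psi$ lies in $N(S)$ for some counter $S\neq T$,}\\
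\text{and so is disjoint from $Y^1\cup\ldots\cup Y^9$.}
\end{array}
\label{inside}
\end{equation}

\begin{lemma}
Assume~(\ref{H}), and let $k\to\infty$ be integers. Denote
$$
\Lambda(y)=y^3\ln y\cdot\exp\left(\tfrac43\,y^3\ln y\right).
$$
\begin{enumerate}
\item If $d=(1+o(1))\Lambda(k+\frac14)$, then w.o.p. no set $X$ satisfies $\Psi$ in $G(n,p)$.
\item If $d=(1+o(1))\Lambda(k)$, then a.a.s. some set $X$ satisfies $\Psi$ in $G(n,p)$.
\end{enumerate}
\label{Lem}
\end{lemma}

For $p=n^{-\alpha}$ with $\alpha\in[\frac12,1)$, condition~(\ref{H}) holds, and the two parts of the lemma apply to $n=\lfloor\Lambda(k+\frac14)^{1/(1-\alpha)}\rfloor$ and $n=\lfloor\Lambda(k)^{1/(1-\alpha)}\rfloor$ respectively. So the probability of $\exists X\,\Psi(X)$ has lower limit $0$ and upper limit $1$ for all these $\alpha$.

\subsubsection{Weights of neighborhoods}

A binomial random variable $\xi$ with mean $\mu$ satisfies the Chernoff bound ${\sf P}(|\xi-\mu|\geq t)\leq2\exp\bigl(-t^2/(2\mu+2t/3)\bigr)$, see~\cite[Theorem 2.1]{Janson}. For $h>0$ and $t=\varepsilon\mu+h/\varepsilon$ we have $2\mu+2t/3\leq8t/(3\varepsilon)$, and so
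\begin{equation}
{\sf P}\bigl(|\xi-\mu|\geq\varepsilon\mu+h/\varepsilon\bigr)\leq2e^{-h/3}.
\label{chernoff}
\end{equation}
The next two lemmas hold for all choices of the sets simultaneously, so these sets may depend on the graph.

\begin{lemma}
W.o.p. the following holds. Let $1\leq r\leq10$, and let $S_1,\ldots,S_r,F$ be pairwise disjoint sets with $\|S_i\|\leq d^{-1/30}$ and $\|F\|\leq L$. Then the vertices outside these sets that have a neighbor in every $S_i$ and no neighbor in $F$ form a set of weight
$$
(1+O(\varepsilon))\,d\,e^{-\|F\|}\prod_i\|S_i\|+O\Bigl(d^{0.02}\Bigl(\|F\|+\sum_i\|S_i\|\Bigr)\Bigr).
$$
\label{products}
\end{lemma}

{\it Proof.} Fix the sets, and let $s\geq1$ be their total size. The number of vertices in question is binomial with mean
$$
(n-s)(1-p)^{|F|}\prod_i\bigl(1-(1-p)^{|S_i|}\bigr)=(1+O(\varepsilon))\,n\,e^{-\|F\|}\prod_i\|S_i\|.
$$
Apply~(\ref{chernoff}) with $h=s\ln^2n$, and note that $\varepsilon^{-1}\ln^2n\leq d^{0.02}$. For each $r$, there are at most $(11n)^s$ tuples of total size $s$, and $\sum_{s\geq1}(11n)^se^{-s\ln^2n/3}=n^{-\omega(1)}$. $\Box$

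\begin{lemma}
W.o.p., for every set $\Sigma$ with $\|\Sigma\|\leq d^{-0.09}$, every chain $(\cS_1;\ldots;\cS_r)$ in $\Sigma$ with at most 20 sets, and every $j\leq r$,
$$
\|F_j\|=(1+O(\varepsilon))\,d\,e^{-\|F_{j-1}\|}\prod_{S\in\cS_j}\|S\|+O(d^{-0.07}).
$$
\label{chains}
\end{lemma}

{\it Proof.} Fix $\Sigma$ and the chain, and let $V^{(j)}=V\setminus(\Sigma\cup F_1\cup\ldots\cup F_{j-1})$. We determine $F_1,F_2,\ldots$ in turn. At step $j$, we reveal the pairs between $V^{(j)}$ and $F_{j-1}\cup\bigcup_{S\in\cS_j}S$. None of them was revealed before, because every earlier pair has an end in a set of $\cS_1,\ldots,\cS_{j-1}$ or in $F_1\cup\ldots\cup F_{j-2}$. So, given the past, $|F_j|$ is binomial with mean
$$
|V^{(j)}|\,(1-p)^{|F_{j-1}|}\prod_{S\in\cS_j}\bigl(1-(1-p)^{|S|}\bigr).
$$
If the estimate holds at the earlier steps, then the earlier sets have weight $O(d^{0.91})$, and $|V^{(j)}|=(1+O(\varepsilon))n$. If $\|F_{j-1}\|\leq3L$, then $(1-p)^{|F_{j-1}|}=(1+O(pL))e^{-\|F_{j-1}\|}$, so ${\sf E}\|F_j\|$ equals the main term up to a factor $1+O(\varepsilon)$. Otherwise, both ${\sf E}\|F_j\|$ and the main term are at most $d^{-2}$. Now apply~(\ref{chernoff}) with $h=s\ln^2n$, where $s=d^{-0.09}/p$. We have $ph/\varepsilon\leq d^{-0.07}$, and there are only $n^{O(s)}$ choices of $\Sigma$ and the chain. $\Box$

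\subsubsection{Proof of Lemma~\ref{Lem}}

Let $y=k+\frac14$ in the first part and $y=k$ in the second. Set
$$
\ell=y^3\ln y,\qquad q=\ell/y,\qquad g=(\ell/d)^{1/4}.
$$
Since $d=(1+o(1))\ell e^{4\ell/3}$, we have
\begin{equation}
\ell=\Theta(L),\quad k=O(L^{1/3}),\quad k\ln L=o(q),\quad q=o(L),\quad d^{3/2}=e^{2yq+O(\ln L)}.
\label{scales}
\end{equation}

\noindent 1. Assume that the conclusions of Lemmas~\ref{products} and~\ref{chains} hold and that $X$ satisfies $\Psi$. We show that the graph then contains a configuration which w.o.p. does not exist.\\

{\bf The sets $Y^j$ are large.} We claim that $\|Y^j\|\geq d^{-0.105}$. Suppose that $\sigma:=\|Y^j\|<d^{-0.105}$, and let $Y^*=\bigcap_iN(Y^j_i)$. As $Y^j$ is independent, it is disjoint from $N(Y^j)\supset Y^*$. By Lemma~\ref{products},
$$
\|N(Y^j)\|=(1+o(1))d\sigma,\qquad \|Y^*\|=O(d\sigma^{10}+d^{0.02}\sigma)=O(d^{0.055}\sigma)=O(d^{-0.05}).
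$$
So Lemma~\ref{products} also applies to the pair $Y^j,Y^*$, and
$$
\|N(Y^j)\cap N(Y^*)\|=O\bigl(d\sigma\|Y^*\|+d^{0.02}(\sigma+\|Y^*\|)\bigr)=o(d\sigma).
$$
Since $\sigma>0$, this contradicts (C2). For each $j$, fix a subset $\tilde Y^j\subset Y^j$ of weight $(1+o(1))d^{-0.105}$.\\

{\bf The set $\Sigma$ is small.} Suppose that $\|\Sigma\|\geq d^{-1/8}$, and take a subset $\tilde\Sigma\subset\Sigma$ of weight $(1+o(1))d^{-1/8}$. Applying Lemma~\ref{products} to $\tilde Y^1,\ldots,\tilde Y^9,\tilde\Sigma$, we find in $D\cap N(\Sigma)$ a set of weight $(1+o(1))d^{-0.07}+O(d^{-0.085})>0$. This contradicts (C3). Hence $\|\Sigma\|<d^{-1/8}$, and Lemma~\ref{chains} applies to all our chains.\\

{\bf The meaning of $\WIN$ and $\EQ$.} Let $F$ be disjoint from all $Y^j$, with $\|F\|\leq L/50$. Applying Lemma~\ref{products} to $\tilde Y^1,\ldots,\tilde Y^9,F$, we get
$$
\|D\setminus N(F)\|\geq(1+o(1))d^{0.055-0.02}-O(d^{0.02}L)>0.
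$$
So, by~(\ref{inside}), $\WIN(\cC)$ implies that both $[\cC]$ and $[\cC;Z_0]$ have weight greater than $L/50$. By Lemma~\ref{chains}, the second bound gives $d\|Z_0\|e^{-\|[\cC]\|}\geq1$, and thus $\|[\cC]\|\leq L$. Therefore,
$$
\WIN(\cC)\quad\text{implies}\quad\|[\cC]\|=\Theta(L).
$$
Applied to $(\cC;Z)$, this shows that $\EQ(\cC)$ implies $d\|Z\|e^{-\|[\cC]\|}=\Theta(L)$. In other words,
$$
\EQ(\cC)\quad\text{implies}\quad\|[\cC]\|=\ell'+O(1),\quad\text{where }\ell'=\ln(d\|Z\|/L).
$$

{\bf Solving the system.} Write $u\doteq v$ for $u=(1+O(1/L))v$. Below, the weights of all chains are computed by Lemma~\ref{chains}. By (C4),
\begin{equation}
d\|Z\|\|A_1\|\|A_2\|\|A_3\|=\Theta(L).
\label{c4}
\end{equation}
All counters have weight less than $d^{-1/8}$, so $L/3\leq\ell'\leq L$. By (C5), the product of any four of the numbers $\|A_i\|$ is $\doteq\ell'/d$. Hence $\|A_i\|\doteq(\ell'/d)^{1/4}$ for all $i$. Now~(\ref{c4}) reads $e^{\ell'}(\ell'/d)^{3/4}=\Theta(1)$, that is, $d=\Theta(\ell'e^{4\ell'/3})$. Consequently,
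$$
\ell'=\ell+O(1),\qquad\|A_i\|\doteq g.
$$

Let $\rho=\|R\|/g$. By (C6), $\|Q_i\|\doteq g/\rho$, so the weight of $[Q_1,Q_2,Q_3,A_1]$ is
$$
f=(1+O(1/L))\,\ell/\rho^3+O(d^{-0.07}).
$$
By (C7), $\ell\rho e^{-f}\doteq\ell$, and so $\ln\rho=f+O(1/L)$. This is impossible if $\rho\leq2$, since then $f\geq\ell/9$. Thus $\rho>2$, and the last two relations give $\rho^3\ln\rho\doteq\ell=y^3\ln y$. It follows that $\rho\doteq y$.

The weight of $[Q_1,A_1,A_2,A_3]$ is therefore $\doteq\ell/y$, so it equals $q+O(1)$. Conditions (C8) and (C9) give $d\|W\|g^2e^{-q}=\Theta(L)$ and $d\|W\|\|C_i\|=\Theta(L)$. Condition (C10) gives $\|W\|\,g\doteq\|T\|\,\|R\|$. Hence
\begin{equation}
\|W\|=\Theta(\sqrt L)\,d^{-1/2}e^{q},\qquad\|C_i\|=\Theta(\sqrt L)\,d^{-1/2}e^{-q},\qquad\frac{|W|}{|T|}=y+o(1).
\label{solution}
\end{equation}
By Lemma~\ref{products} and~(\ref{scales}), $\|B\|=O(Le^{-2q})$.\\

{\bf Rounding.} Let $s=\lceil L^{-1}d^{-1/2}e^q/p\rceil$. By~(\ref{scales}) and~(\ref{solution}), $s\leq|T|/(5k)$. The number of edges between $T$ and $B$ is at least $|W|-|T|\geq(k-1+\frac15)|T|$. Let $T_1$ consist of the $s$ vertices of $T$ with the most neighbors in $B$. Then {\it there are at least $ks$ edges between $T_1$ and $B$}. This is clear if every vertex of $T_1$ has at least $k$ neighbors in $B$. If not, every vertex of $T\setminus T_1$ has at most $k-1$ such neighbors, which leaves at least $|T|/5\geq ks$ edges for $T_1$.

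We show that w.o.p. no such configuration exists. Fix any disjoint sets $C_1,C_2$ of size at most $c:=Ld^{-1/2}e^{-q}/p$. Reveal the pairs that meet them, and suppose that the set $B=(N(C_1)\cap N(C_2))\setminus(C_1\cup C_2)$ has weight at most $L^2e^{-2q}$. The probability that some $s$ vertices outside $C_1\cup C_2\cup B$ send at least $ks$ edges to $B$ is at most
$$
\binom ns\binom{s|B|}{ks}p^{ks}\leq\left[\frac{en}{s}\left(\frac{eL^2e^{-2q}}{k}\right)^k\right]^s.
$$
By~(\ref{scales}), $n/s\leq Ld^{3/2}e^{-q}=e^{(2k-1/2)q+O(\ln L)}$. So the expression in square brackets is at most $e^{-q/2+O(k\ln L)}\leq e^{-1}$. The number of pairs $C_1,C_2$ is at most $(en/c)^{2c}\leq e^{4cL}=e^{o(s)}$, because $c/s\leq L^2e^{-2q}$. The total probability is thus at most $e^{-s/2}$. This is $n^{-\omega(1)}$, since $s\geq d^{1/3}$. The first part is proved.

\bigskip

\noindent 2. Now $y=k$. Fix a partition $V=V_0\sqcup V_1\sqcup V_2$ with $|V_0|=\lceil\varepsilon/p\rceil$ and $|V_1|,|V_2|\geq n/3$. A.a.s. the conclusions of Lemmas~\ref{products} and~\ref{chains} hold, and so do the following two properties.
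\begin{itemize}
\item[(G1)] Every vertex has at most $\ln n$ neighbors in $V_0$.
\item[(G2)] Every vertex $u$ has at least $d/4$ neighbors in $V_2\setminus N(V_0\setminus\{u\})$.
\end{itemize}
Indeed, for a fixed vertex these numbers are binomial, with means $o(1)$ and at least $(1-o(1))d/3$ respectively. So each property fails at that vertex with probability $n^{-\omega(1)}$.

We construct $X$ step by step, with $T\subset V_1$ and $X\setminus T\subset V_0$. Whenever there is a choice, we take the lexicographically first option, so the construction is a function of the graph.\\

{\bf The sets $M_1$ and $M_2$.} Let $\nu=\lceil1/(dp)\rceil$, so that $1\leq dp\nu\leq5$. Reveal the graph induced on $V_0$. A.a.s. it has at least $\varepsilon|V_0|/3$ edges. The expected number of its non-isolated vertices is $O(\varepsilon|V_0|)$, and the expected number of its edges that meet another edge is $O(\varepsilon^2|V_0|)$. So a.a.s. its isolated vertices form a set $I$ of size $(1-o(1))|V_0|$, and it has at least $\varepsilon|V_0|/4\geq\nu$ components that are single edges. Let $M_1$ be the vertex set of $\nu$ such components.

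In the following list, each set is a binomial random subset determined by pairs not revealed before, and its expected size is at least $d^{1/2}$. So all the estimates hold a.a.s.
\begin{itemize}
\item The set $P_0=N(M_1)\setminus M_1$ lies outside $V_0$ and has weight $\Theta(1)$.
\item Both $I\cap N(P_0)$ and $I'=I\setminus N(P_0)$ have weight $\Theta(\varepsilon)$. Let $M_2$ consist of $\nu$ vertices of $I\cap N(P_0)$.
\item The set $P=N(M_2)\setminus P_0$ lies outside $V_0$ and has weight $\Theta(1)$.
\item For $i=1,\ldots,105$ in turn, both $P_i$ and $P\setminus(P_1\cup\ldots\cup P_i)$ have weight $\Theta(1)$. Indeed, a vertex of $P\setminus(P_1\cup\ldots\cup P_{i-1})$ has a neighbor in $P_{i-1}$ with probability bounded away from $0$ and $1$.
\item For every $i$, the set $I_i$ of vertices of $I'$ with a neighbor in $P_i$ and no neighbor in $P\setminus P_i$ has weight $\Theta(\varepsilon)$.
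\end{itemize}
For every $i\geq2$, we will choose $X_i$ inside $I_i$.\\

{\bf The counters other than $T$.} Set $w=Le^q/(2dg^2)$. Choose these counters with the following weights, rounding their sizes up:
$$
\|Z_0\|=d^{-1/4},\quad\|Z\|=\frac{Le^{\ell}}{2d},\quad\|A_i\|=g,\quad\|R\|=kg,
$$
$$
\|Q_i\|=\frac gk,\quad\|J\|=\frac{\ell}{dwg},\quad\|C_i\|=\frac{L}{2dw}=g^2e^{-q}.
$$
The numbers $w$ and $\|C_i\|$ are $d^{-1/2+o(1)}$, and the other weights are $d^{-1/4+o(1)}$. So the choice is possible, and rounding changes each weight by a factor $1+O(\varepsilon)$.\\

{\bf The counter $T$.} Reveal all remaining pairs that meet $V_0$. The set $B=N(C_1)\cap N(C_2)$ lies outside $V_0$. Let $B'=B\setminus(P_0\cup P)$ and $\lambda=\ell e^{-2q}=d^{-o(1)}$. By Lemma~\ref{products} applied to $C_1,C_2$ and to $C_1,C_2,M_1\cup M_2$, both $B$ and $B'$ have weight $(1+o(1))\lambda$. A.a.s. the set $V_1'=V_1\setminus N(V_0)$ has at least $n/4$ vertices. The pairs inside $V_1'$, and those between $V_1'$ and $B\cup P_0\cup P$, have not been revealed.

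Call $u\in V_1'$ a {\it candidate} if it has exactly $k-1$ neighbors in $B'$, at least one neighbor in $P_1\setminus B$, and no other neighbors in $P_0\cup P$. These events are independent, and each has probability
$$
\Theta(1)\binom{|B'|}{k-1}p^{k-1}\geq\Theta(1)\left(\frac{\lambda}{2k}\right)^{k-1}\geq e^{-(2k-2)q-O(k\ln L)}.
$$
Let $\tau=\lceil w/(kp)\rceil$. By~(\ref{scales}), $n/\tau=e^{(2k-1)q+O(\ln L)}$. So the expected number of candidates is at least $\tau e^{q-O(k\ln L)}$, and a.a.s. there are at least $\tau$ of them. Take the first $\tau$.

Given the set of candidates, their neighborhoods in $B'$ are independent uniformly random $(k-1)$-sets. Hence, among the chosen candidates, the expected number of pairs that are adjacent or have a common neighbor in $B'$ is at most
$$
\tau^2\left(p+\frac{k^2}{|B'|}\right)=\tau d^{-1/2+o(1)}.
$$
A.a.s. there are at most $\tau d^{-1/3}$ such pairs. Delete their vertices, and let $T$ be the set that remains. It is independent and has no neighbors in $V_0$. The set $W=T\cup(N(T)\cap B)$ has exactly $k|T|$ vertices, so
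$$
\|T\|=(1+O(\varepsilon))\,w/k,\qquad\|W\|=(1+O(\varepsilon))\,w,\qquad\|\Sigma\|=d^{-1/4+o(1)}.
$$

{\bf The weights of the chains.} By Lemma~\ref{chains}, the sets $[Q_1,Q_2,Q_3,A_1]$ and $[Q_1,A_1,A_2,A_3]$ have weights $\ln k+O(\varepsilon L)$ and $q+O(\varepsilon L)$ respectively. The chosen weights satisfy
$$
dg^4=d\cdot kg\cdot\frac gk\cdot g^2=d\cdot kg\cdot g^3e^{-\ln k}=dw\cdot\frac{\ell}{dwg}\cdot g=d\cdot\frac wk\cdot\frac{\ell}{dwg}\cdot kg=\ell.
$$
Therefore, $\|[\cC]\|=\ell+o(1)$ for each chain $\cC$ in (C5), (C6), (C7) and (C10), and then $\|[\cC;Z]\|=(1+o(1))L/2$. Similarly, the relations
$$
d\cdot\frac{Le^{\ell}}{2d}\cdot g^3=(1+o(1))\frac L2,\qquad dwg^2e^{-q}=dw\cdot\frac{L}{2dw}=\frac L2
$$
show that the chains in (C4), (C8) and (C9) give sets of weight $(1+o(1))L/2$. Appending $Z_0$ to a chain with this weight gives a set of weight $d^{1/4+o(1)}$. Let $\mathcal F$ be the collection of all sets $F$ for which (C4)--(C10) require $D\subset N(F)$. We have shown that $\|F\|\geq L/4$ for every $F\in\mathcal F$.\\

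{\bf The sets $Y^j_i$.} Each of them will have $\lceil d^{-0.099}/p\rceil$ vertices. Choose $Y^1,\ldots,Y^8$ in turn, inside the corresponding sets $I_i$, and let
$$
D_0=\bigcap_{j=1}^8N(Y^j),\qquad \Delta=\bigl(D_0\cap N(\Sigma)\bigr)\cup\bigcup_{F\in\mathcal F}\bigl(D_0\setminus N(F)\bigr).
$$
We claim that $\|\Delta\|=O(d^{-0.04})$. Note that $d\prod_{j\leq8}\|Y^j\|=O(d^{0.208})$, and that $D_0$ is disjoint from all $Y^j$. By Lemma~\ref{products},
$$
\|D_0\cap N(\Sigma)\|=O\bigl(d^{0.208}\|\Sigma\|+d^{-0.079}+\|\Sigma\|\bigr)=O(d^{-0.04}).
$$
Let $F=[\cC]\in\mathcal F$. Consider $(\cC;Y^1,\ldots,Y^8)$ as a chain in the set $\Sigma\cup Y^1\cup\ldots\cup Y^8$, whose weight is less than $d^{-0.09}$. By~(\ref{inside}), enlarging $\Sigma$ in this way does not change the sets~(\ref{chain}) of $\cC$, and all of them lie in $N(\Sigma)$. So
$$
D_0\setminus N(F)\subset[\cC;Y^1,\ldots,Y^8]\cup\Sigma\cup\bigl(D_0\cap N(\Sigma)\bigr).
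$$
By Lemma~\ref{chains}, the first set on the right has weight $O(d^{0.208}e^{-L/4}+d^{-0.07})=O(d^{-0.04})$. The claim follows.

By (G1), $\|V_0\cap N(\Delta)\|=O(d^{-0.04}\ln n)=o(\varepsilon)$. So we can choose $Y^9_1,\ldots,Y^9_{10}$ inside the corresponding sets $I_i$ and outside $N(\Delta)$. Then $D\subset D_0\setminus\Delta$, which gives (C3)--(C10).

Let $X=M_1\cup M_2\cup X_1\cup\ldots\cup X_{105}$. The only edges inside $X$ are those inside $M_1$. Every vertex of $M_2$ has a neighbor in $P_0$. Every vertex of $X_i$ has a neighbor in $P_i$, and none in $P_0$ or in $P\setminus P_i$. Hence the sets extracted from $X$ by $\Psi$ are exactly those that we have constructed, and (C1) holds.\\

{\bf Condition (C2).} Fix $j$. We run the same construction again, now revealing the graph in a different order. At the start, reveal all pairs inside $V_0\cup V_1$. Whenever vertices of $V_0$ are added to $X$, reveal all pairs that meet them, and then all pairs that meet their neighbors. Let $X'$ denote the current set $X\cap V_0$. The sets $P_0$, $P$, $B$, $D_0$ and, by~(\ref{inside}), all the sets~(\ref{chain}) used in $\Psi$ lie in $N(X')$ by the time they are needed. So each choice in the construction is determined by the pairs revealed before it.

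Stop when $Y^j$ has been chosen but not yet added to $X'$, and let $\Omega=V_2\setminus N(X')$. As $Y^j$ is disjoint from $X'\cup N(X')$, no pair between $Y^j$ and $\Omega$ has been revealed. Reveal all the other pairs. Then the vertices of $\Omega$ belong to $Y^*=\bigcap_iN(Y^j_i)$ independently, each with probability at least $(d^{-0.099}/2)^{10}$. The neighbors in $\Omega$ of every vertex $u\notin V_0$ are already known. So the probability that some $u\notin V_0$ has at least $d/4$ neighbors in $\Omega$, but none in $Y^*$, is at most
$$
n\exp\left(-2^{-12}d^{0.01}\right)=o(1).
$$
By (G2), every $u\notin V_0$ does have at least $d/4$ neighbors in $\Omega$. Since $N(Y^j)$ is disjoint from $V_0$, a.a.s. $N(Y^j)\subset N(Y^*)$. This gives (C2) and completes the proof of Lemma~\ref{Lem}. $\Box$

\subsection{Non-convergence for all $\alpha$}
\label{reduction}

\subsubsection{The sentence}

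For a set $X$ in a graph $G$, let $K$ be the set of vertices of $X$ that are adjacent to all other vertices of $X$. (Such vertices are also used in the short sentences of~\cite{KZ}.) Let $U$ be the set of vertices adjacent to every vertex of $K$; in particular, $U=V$ if $K=\varnothing$. These sets are defined by
$$
K(x):\ \ X(x)\wedge\forall x'\,\bigl((X(x')\wedge x'\neq x)\rightarrow x\sim x'\bigr),\qquad U(x):\ \ \forall x'\,\bigl(K(x')\rightarrow x\sim x'\bigr).
$$
Note that $X\setminus K\subset U$. The sentence $\phi$ says that there exists a set $X$ such that
\begin{itemize}
\item[(a)] every vertex of $G$ has a neighbor in $U$;
\item[(b)] $X\setminus K$ satisfies $\Psi$ in the induced subgraph $G[U]$.
\end{itemize}
To express (b), restrict all quantifiers of $\Psi$ to $U$ and replace $X(x)$ by $X(x)\wedge\neg K(x)$. This introduces no new variables, so $\phi$ has one monadic variable and two FO variables.

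\subsubsection{Proof of Theorem~\ref{main}}

Let $p$ and $m$ be as in the second case of the theorem, and put $d=np^{m+1}$. Then $1/p\geq d=(\ln n)^{\omega(1)}$. A.a.s. $G(n,p)$ has the following three properties.

\begin{itemize}
\item[(i)] Any $m+1$ or fewer vertices have a common neighbor. Indeed, this fails with probability at most $n^{m+1}(1-p^{m+1})^{n-m-1}=o(1)$.

\item[(ii)] For any $m+1$ vertices, some vertex has no neighbor in their common neighborhood. Indeed, for a fixed $(m+1)$-set, the common neighborhood has expected size at most $d\leq1/p$, so w.o.p. its size is at most $2/p$. Given this neighborhood, each of at least $n/2$ other vertices independently has no neighbor in it with probability at least $(1-p)^{2/p}\geq e^{-3}$.

\item[(iii)] The common neighborhood of every $m$-set has size $(1+O(d^{-1/3}))\,d/p$. This follows from the Chernoff bound and the union bound.
\end{itemize}

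Suppose that these properties hold and that $X$ satisfies (a) and (b). We claim that $|K|=m$. By (a) and (ii), $|K|\leq m$. Suppose that $|K|<m$, and consider the sets extracted from $X\setminus K$ in $G[U]$. If $M_1=\varnothing$, then all $P_i$ are empty, contrary to (C1). So take $v\in M_1$ and any $u\in X^{\circ}$. By (i), $K\cup\{u,v\}$ has a common neighbor, which lies in $U$. It is adjacent to $u\in X^{\circ}$, so it is not in $X\setminus K$, and hence it is in $P_0$. Thus $u\in M_2$. Therefore $M_2=X^{\circ}$, and all $X_i$ are empty, again contrary to (C1).

Now fix an $m$-set $K$ and reveal the pairs that meet it. The graph induced on its common neighborhood $U$ is distributed as $G(n',p)$, where $n'=|U|$. If $n'$ is as in (iii), then $n'p=(1+o(1))d$, and the pair $(n',p)$ satisfies~(\ref{H}). Moreover, $n'\geq1/p\geq n^{1/(m+2)}$, so a probability $(n')^{-\omega(1)}$ is also $n^{-\omega(1)}$.

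Since $d(n)\to\infty$ and $d(n+1)/d(n)\to1$, there are sequences $n_k^-$ and $n_k^+$ with
$$
d(n_k^-)=(1+o(1))\Lambda(k+\tfrac14),\qquad d(n_k^+)=(1+o(1))\Lambda(k).
$$
For $n=n_k^-$, apply the first part of Lemma~\ref{Lem} and the union bound over the at most $n^m$ choices of $K$. We get that a.a.s. no $X$ with $|K|=m$ satisfies (b). Hence ${\sf P}(G(n_k^-,p)\models\phi)\to0$.

For $n=n_k^+$, build a clique $K$ of size $m$ greedily, each time adding the smallest common neighbor of the vertices chosen so far. By (i), this succeeds a.a.s., and the common neighborhood $U$ of $K$ satisfies (a). Only the pairs meeting $K$ have been revealed. So, by (iii) and the second part of Lemma~\ref{Lem}, a.a.s. some $\tilde X\subset U$ satisfies $\Psi$ in $G[U]$. By (C1), $G[\tilde X]$ has at least two isolated vertices. Hence the vertices of $X=K\cup\tilde X$ that are adjacent to all other vertices of $X$ are exactly those of $K$, and $X$ satisfies (a) and (b). Therefore ${\sf P}(G(n_k^+,p)\models\phi)\to1$. $\Box$

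\end{document}
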